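\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,numberlike=theorem]{lemma}
\declaretheorem[name=Corollary,numberlike=theorem]{corollary}
\declaretheorem[name=Conjecture,numberlike=theorem]{conjecture}
\declaretheorem[name=Definition,numberlike=theorem]{definition}
\declaretheorem[name=Remark,numberlike=theorem]{remark}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ans}{\mathrm{ans}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sect}{\mathrm{sec}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}

\title{Linear time query evaluation under arbitrary functional dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

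\begin{document}
\maketitle

\begin{abstract}
Answering conjunctive queries is the basic task of a relational database, and databases come with keys. Keys and other functional dependencies (FDs) can make a hard query easy. Carmeli and Kr\"oll (ICDT 2018) showed that a query can be decided in linear time if it becomes acyclic when its atoms are closed under the FDs. They proved a conditional converse for self-join-free queries with unary FDs, and asked whether it holds for all FDs. A recent paper shows that it does if one considers only combinatorial algorithms.

We answer the question for all algorithms. If the closure of a self-join-free query is cyclic, then for some $k$, detecting a $k$-simplex in a hypergraph reduces to the query in linear time. The resulting dichotomy needs only the assumption that simplices cannot be detected in linear time. This assumption is also necessary, and the recent refutations of stronger fine-grained hypotheses leave it standing.

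We then remove the restriction on self-joins. Under any set of FDs, every union of conjunctive queries can either be decided in linear time or is as hard as simplex detection. The same holds for counting its answers, and both criteria are explicit and decidable. The dichotomies extend to cardinality dependencies and acyclic inclusion dependencies, and, with almost linear time, to partition constraints.
\end{abstract}

\section{Introduction}

Conjunctive queries are the select-project-join queries of relational databases. They include the problem of mapping a fixed pattern into a graph or hypergraph. On large inputs one wants to know which queries can be answered in linear time. For unconstrained data, the answer is governed by the acyclicity of the query~\cite{Ya81,BDG07,BB13}; see the survey~\cite{Me25}.

Real data is rarely unconstrained. Most tables have a key, and keys often consist of several attributes. Such constraints change the answer. The triangle query $R(x,y),S(y,z),T(z,x)$ is believed to need superlinear time. But if $x$ is a key of $R$, then each tuple of $T$ leaves only one candidate for $y$, and the query is easy.

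Formally, a \emph{database} $D$ is a finite set of facts $R(a_1,\dots,a_r)$. We write $V(D)$ for the set of its elements and $N=|D|$ for its size. A \emph{homomorphism} between databases is a map on elements that sends facts to facts. A \emph{conjunctive query} (CQ) $Q$ has a \emph{body} $A$, which is a nonempty database, and a \emph{head} $\bar x$, which is a tuple over $V(A)$. The facts and elements of $A$ are called atoms and variables. The answers to $Q$ form the set $Q(D)=\{h(\bar x)\mid h:A\to D\}$. The query is \emph{Boolean} if its head is empty, and \emph{self-join-free} if no relation symbol occurs in two atoms.

A \emph{functional dependency} (FD) $R:I\to j$ holds in $D$ if any two $R$-facts that agree on the set of positions $I$ also agree on position $j$. It is \emph{unary} if $|I|=1$. The query and a set $\Delta$ of FDs are fixed, and the input is a database $D\models\Delta$. Carmeli and Kr\"oll~\cite{CK20} raised the following question and settled it for self-join-free queries with unary FDs.

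\begin{center}
{\em Which queries can be answered in linear time on the databases that satisfy $\Delta$?}
\end{center}

\subsection{Main result}\label{sec:result}

The known algorithm adds to each atom all the variables that it determines. The next definition describes when this succeeds. Where convenient, we identify an atom with its set of variables.

\begin{definition}\label{def:closure}
Let $A$ be a database. A set $Z\subseteq V(A)$ is \emph{closed} if, for every fact $R(v_1,\dots,v_r)$ of $A$ and every FD $R:I\to j$ in $\Delta$, the inclusion $\{v_p\mid p\in I\}\subseteq Z$ implies $v_j\in Z$. A set is \emph{open} if its complement is closed. The smallest closed superset of $S$ is $\cl(S)$.

The hypergraph $\cH(A)$ has a hyperedge $\cl(\alpha)$ for each $\alpha\in A$. We call $A$ \emph{FD-acyclic} if $\cH(A)$ is acyclic, and \emph{FD-cyclic} otherwise. For $X\subseteq V(A)$, the pair $(A,X)$ is \emph{FD-free-connex} if $\cH(A)$ is acyclic and stays acyclic when the hyperedge $\cl(X)$ is added.
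\end{definition}

Acyclicity means the existence of a join tree (\S\ref{sec:prelim}). We apply these terms to a query through its body and its set of head variables. For self-join-free queries they agree with those of~\cite{CK20}.

A set $U$ of variables is \emph{connected} if it induces a connected subgraph of the graph that joins two variables when they share an atom. The following structure is responsible for hardness.

\begin{definition}\label{def:obstruction}
Let $k\ge2$. A \emph{$k$-obstruction} in a body $A$ is a list of nonempty sets $U_0,\dots,U_k\subseteq V(A)$ with the following properties.
\begin{enumerate}
\item Each $U_i$ is open and connected.
\item No atom meets all of $U_0,\dots,U_k$.
\item For each $i$, some atom meets every $U_j$ with $j\ne i$.
\end{enumerate}
\end{definition}

\begin{remark}
The sets may overlap. In the reduction, the variables of $U_i$ all store the $i$-th vertex of a simplex. Connectivity forces them to store the same vertex, and openness makes the FDs hold. Condition 2 keeps the database small, and Condition 3 provides an atom to check each face.
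\end{remark}

A \emph{$k$-simplex} in a $k$-uniform hypergraph is a set of $k+1$ vertices all of whose $k$-subsets are hyperedges. For $k=2$ it is a triangle. The lower bounds for cyclic queries in~\cite{BB13,CK20} assume that simplices cannot be detected in linear time. We state the assumption with a polynomial gap, as Paul-Pena and Seshadhri do~\cite{PS25}. The case $k=2$ is from~\cite{AV14}.

\begin{conjecture}[Simplex detection]\label{conj:simplex}
For each $k\ge2$ there is a $\gamma>0$ for which $k$-simplices in $m$-edge hypergraphs cannot be detected in time $O(m^{1+\gamma})$, with or without randomness.
\end{conjecture}

A problem is \emph{simplex-hard} if, for some $k\ge2$, one can detect $k$-simplices deterministically with $O(m)$ work and $O(1)$ calls to the problem on inputs of size $O(m)$. Under Conjecture~\ref{conj:simplex}, each such problem has a $\gamma>0$ for which it cannot be solved in time $O(N^{1+\gamma})$. If one only assumes that simplex detection is not in linear time, the problem is still not in linear time.

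\begin{restatable}[Main Theorem]{theorem}{mainthm}\label{thm:main}
Let $\Delta$ be any set of FDs and let $Q$ be a self-join-free CQ. Consider the problem of deciding whether $Q(D)\neq\emptyset$ for $D\models\Delta$.
\begin{itemize}
\item If $Q$ is FD-acyclic, the problem can be solved in time $O(N)$.
\item Otherwise, the body of $Q$ has a $k$-obstruction for some $k\geq 2$, and $k$-simplex detection reduces to the problem in linear time.
\end{itemize}
\end{restatable}

The first item is due to Carmeli and Kr\"oll, and the second answers their question. It also completes their classification of enumeration. For that we need one more standard assumption, the \emph{BMM assumption}: Boolean matrices cannot be multiplied in time linear in the number of nonzero entries of the input and output.

\begin{restatable}{corollary}{enumcor}\label{cor:enum}
Assume Conjecture~\ref{conj:simplex}. Let $\Delta$ be any set of FDs and let $Q$ be a self-join-free CQ. After linear preprocessing, the answers to $Q$ can be enumerated with linear delay if and only if $Q$ is FD-acyclic. If the BMM assumption also holds, they can be enumerated with constant delay if and only if $Q$ is FD-free-connex.
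\end{restatable}

We next allow self-joins and unions of CQs (UCQs). A Boolean UCQ is \emph{reduced} if each of its bodies satisfies $\Delta$, each endomorphism of a body is an automorphism, and no body has a homomorphism to another. Every Boolean UCQ can be rewritten as a reduced one that is equivalent under $\Delta$ (\S\ref{sec:prelim}).

\begin{restatable}[Characterization for unions]{theorem}{ucqthm}\label{thm:ucq}
Let $\Delta$ be any set of FDs and let $Q$ be a reduced Boolean UCQ.
\begin{itemize}
\item If all bodies of $Q$ are FD-acyclic, then $Q$ can be decided on $D\models\Delta$ in time $O(N)$.
\item Otherwise, this problem is simplex-hard.
\end{itemize}
\end{restatable}

A \emph{counting query} is a function $f(D)=\sum_i c_i|Q_i(D)|$, given by finitely many CQs $Q_i$ and rational coefficients $c_i$. By inclusion--exclusion, examples include the number of answers to a UCQ and the number of copies of a fixed pattern. Every counting query has a computable \emph{reduced form}, obtained by minimizing its terms under $\Delta$ and collecting equivalent ones (Definition~\ref{def:reduced}).

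\begin{restatable}[Characterization for counting]{theorem}{countthm}\label{thm:count}
Let $\Delta$ be any set of FDs and let $f$ be a counting query in reduced form.
\begin{itemize}
\item If all terms of $f$ are FD-free-connex, then $f(D)$ can be computed for $D\models\Delta$ in time $O(N)$.
\item Otherwise, this problem is simplex-hard.
\end{itemize}
\end{restatable}

Having unions available lets us treat other constraints too. Cardinality dependencies allow $d$ values where an FD allows one. Partition constraints~\cite{DM25} generalize these further and model bounded degeneracy. Inclusion dependencies express foreign keys. The definitions are in \S\ref{sec:pc}.

\begin{restatable}{theorem}{pcthm}\label{thm:pc}
Let $\Gamma$ consist of finitely many partition constraints and an acyclic set of inclusion dependencies. On the databases that satisfy $\Gamma$, each Boolean UCQ and each counting query either can be evaluated in time $N^{1+o(1)}$ or is simplex-hard. An algorithm that is given $\Gamma$ and the query identifies a case that applies. If all the partition constraints are cardinality dependencies, the time bound is $O(N)$.
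\end{restatable}

We do not classify enumeration in the presence of self-joins, and we do not treat cyclic inclusion dependencies.

\subsection{Perspectives on Definition~\ref{def:obstruction} and Theorem~\ref{thm:main}}

The examples below show what changes when FDs are not unary. They are not used in the proofs.

\medskip\noindent{\bf Cycles of the query are not enough:} Carmeli and Kr\"oll singled out the body
\[
R_1(a,w,b),\quad R_2(b,u,c),\quad R_3(c,v,a),\quad R_4(u,v,w),
\]
where any two positions of $R_1$, $R_2$ or $R_3$ determine the third. Its atoms are closed, and $a,b,c$ form a triangle. The usual reduction would put a graph on $a,b,c$ and constants on $u,v,w$. This violates the FD $aw\to b$.

In fact, there is no $2$-obstruction. The closure of an atom together with any further variable is everything. So a nonempty open set that misses an atom is the complement of that atom, and it meets the other three. Hence Condition 2 requires four sets. The four complements do form a $3$-obstruction, so the query is as hard as finding a tetrahedron.

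\medskip\noindent{\bf Every $k$ is needed, already for arity three:} Take a variable $z_I$ for each nonempty proper subset $I$ of $\{0,\dots,k\}$. For $|I|\ge2$ and $i=\max I$, add an atom $P_I(z_{I\setminus\{i\}},z_{\{i\}},z_I)$ with keys $\{1,2\}$ and $\{3\}$. Its closure consists of the $z_{I'}$ with $I'\subseteq I$. The variables $z_{\{i\}}$ thus form a clique that lies in no hyperedge, and the query is FD-cyclic.

This query also reduces \emph{to} $k$-simplex detection. For each $i$, list the assignments to $(z_{\{j\}})_{j\ne i}$ that extend to all atoms $P_I$ with $i\notin I$. Each is determined by one fact of $P_{\{0,\dots,k\}\setminus\{i\}}$, so this takes linear time. Each $z_I$ is a function of $(z_{\{j\}})_{j\in I}$, so the query holds exactly when these lists contain the faces of a simplex. Therefore a linear time algorithm for any one $k$ would put an FD-cyclic ternary query in linear time. No weaker assumption can give the dichotomy.

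\medskip\noindent{\bf Two values are different from one:} Consider the query with head $(x,z)$ and body $R(x,y),S(y,z)$. If $x$ determines $y$, its answers can be counted in linear time. Now allow two values of $y$ for each $x$. Constant delay enumeration remains possible~\cite{CK20}, but counting becomes hard. Given a graph with $t$ triangles, let $R$ relate each edge to its endpoints, and let $S$ be the adjacency relation. The number of answers is then $\sum_v\deg(v)^2-3t$. This is why Theorem~\ref{thm:pc} cannot simply treat cardinality dependencies as FDs.

\subsection{Related work}

The linear time algorithm for acyclic queries is due to Yannakakis~\cite{Ya81}. Bagan, Durand and Grandjean~\cite{BDG07} introduced free-connex queries, and Brault-Baron~\cite{BB13} reduced simplex detection to all cyclic self-join-free queries without constraints. Carmeli and Kr\"oll~\cite{CK20} classified enumeration for FD-acyclic queries, and proved hardness for FD-cyclic queries with unary FDs. Direct access under FDs is studied in~\cite{CCM26}, and tuple-generating dependencies in~\cite{CLP26}.

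The closest work is by Deeds, Merkl, Paul-Pena, Seshadhri and Surianarayanan~\cite{DMP26}. For self-join-free queries with FDs or partition constraints, they prove the enumeration dichotomy for \emph{combinatorial} algorithms, under the Combinatorial $k$-Clique Conjecture. Against arbitrary algorithms, their dichotomies cover queries without projection and tropical sum-product queries, under conjectures on clique enumeration and minimum-weight cliques. They also show that the first example above is hard under the Hyperclique Hypothesis.

Their main tool is the FD-respecting embedding, which builds on~\cite{Ma13,FKZ23} and is related to the colorings of~\cite{GLVV12}. In their language, a $k$-obstruction is an embedding of the $k$-uniform clique on $k+1$ vertices with weak edge depth $k$. Our Lemma~\ref{lem:inflate} is a sparse version of their database construction that also allows self-joins. Their Corollary~14 gives a graph clique embedding in every FD-cyclic query. We give a short proof of this fact, and then show that such an embedding always contains a simplex embedding.

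The restriction to combinatorial algorithms has recently become more significant. Algebraic methods refuted the weighted clique hypotheses~\cite{AV26}, which were also the support for the clique enumeration conjecture, and the Hyperclique Hypothesis~\cite{Fi26,ALP26,CIMY26}. Those hypotheses say that brute force is optimal. Conjecture~\ref{conj:simplex} says much less. Its failure for $k=3$ would detect tetrahedra on $n$ vertices in time $O(n^{3+\varepsilon})$ for every $\varepsilon>0$, while the best bound we know of is $O(n^{3.8403})$~\cite{Rect26}.

Without constraints, a linear combination of answer counts is as hard as its hardest term~\cite{CM16,CDM17,DRW19}. This principle has been used for linear time lower bounds on unions~\cite{FGRZ23} and on pattern counts in degenerate graphs and hypergraphs~\cite{BGL22,PS25}. We use the product and interpolation method of these papers, modified so that all intermediate databases satisfy $\Delta$. Hardness of counting for acyclic queries that are not free-connex was derived from SETH in~\cite{Me21}. Our superlinear bound for this case uses only triangle detection.

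\section{Technical overview}

We outline the arguments and state the two intermediate results on which the theorems rest.

\subsection{Finding an obstruction}

A cyclic hypergraph contains a chordless cycle or a clique that lies in no hyperedge. The pieces of this structure need not be open, so they cannot carry a reduction. In \S\ref{sec:char} we use them only to select, for every atom $\alpha$, one connected component of the complement of $\cl(\alpha)$. This is similar to the passage from brambles to escape strategies in hypergraph searching~\cite{AGG07}.

These components are open. Any two of them meet a common atom, and no atom meets all of them. If we use them as the vertices of a graph clique of size $t$, a linear time algorithm for the query is only guaranteed to find $t$-cliques in time $O(n^{t-1})$. For large $t$, matrix multiplication already does better. Instead, we discard components for as long as no atom meets all the remaining ones. When we stop, every proper subfamily meets a common atom, so we have the faces of a simplex.

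\begin{restatable}{theorem}{charthm}\label{thm:char}
A body $A$ is FD-cyclic if and only if it has a $k$-obstruction for some $k\ge2$. In that case one can take $k<|A|$.
\end{restatable}

\subsection{The hardness}

In \S\ref{sec:hard} we turn an obstruction and a simplex instance into a database $D\models\Delta$ with a homomorphism $\pi:D\to A$. A \emph{section} of $\pi$ is a homomorphism $h:A\to D$ such that $\pi\circ h$ is the identity. The sections correspond to the simplices. For self-join-free queries every homomorphism is a section. For reduced unions, every homomorphism becomes one after composition with an automorphism.

\subsection{Counting without breaking the dependencies}

For counting, we must separate sections from other homomorphisms, and one term from the other terms. The usual tool is to clone elements and interpolate. But cloning a value that is determined by a key violates the key. In \S\ref{sec:count} we copy an entire open set at once, which preserves $\Delta$. M\"obius inversion over closed sets then takes the place of inclusion--exclusion. Let $\sect_X(\pi)$ be the number of distinct restrictions to $X$ of sections of $\pi$.

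\begin{restatable}{lemma}{seclem}\label{lem:sections}
Let $(A,X)$ be a term of a counting query $f$ in reduced form. Given $D\models\Delta$ and a homomorphism $\pi:D\to A$, we can compute $\sect_X(\pi)$ with $O(N)$ work and $O(1)$ evaluations of $f$ on databases of size $O(N)$ that satisfy $\Delta$.
\end{restatable}

\subsection{Other constraints}

A partition constraint says that a projection of a relation is covered by a fixed number of relations with keys. In \S\ref{sec:pc} we add these relations to the schema, and let the query guess which of them covers each atom. The result is a UCQ with self-joins under FDs, to which the earlier theorems apply.

\section{Preliminaries}\label{sec:prelim}

We use a RAM with words of logarithmic length. Constants in $O(\cdot)$ may depend on the query and the constraints. Tuples of constant length can be radix sorted in linear time. Hence so can projections, semijoins, batches of key lookups and renamings of elements be computed.

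\subsection{Queries and simplices}

Suppose that two atoms of a body violate an FD $R:I\to j$. Every homomorphism into a database satisfying $\Delta$ gives their $j$-th variables the same value, so we may identify these variables. Repeating this step is called the \emph{chase}~\cite{AHV95}. It produces a query whose body satisfies $\Delta$ and that has the same answers on all $D\models\Delta$. A self-join-free body satisfies $\Delta$ from the start.

To reduce a Boolean UCQ, we first chase its bodies. While a body has a non-injective endomorphism, we replace it by its image. The image is an equivalent subset of the body, so it still satisfies $\Delta$. Finally, while one body has a homomorphism to another, we delete the latter.

We use simplex detection in the following form. The input consists of relations $T_0,\dots,T_k$ of total size $m$, where the tuples of $T_i$ are indexed by $\{0,\dots,k\}\setminus\{i\}$. A \emph{simplex} is a tuple $s=(s_0,\dots,s_k)$ such that, for every $i$, deleting $s_i$ gives a tuple of $T_i$. The hypergraph problem reduces to this one by letting each $T_i$ contain all orderings of all hyperedges.

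\subsection{Acyclic hypergraphs}

A \emph{join tree} of a hypergraph is a tree on its hyperedges in which the hyperedges containing any given vertex form a subtree. The hypergraph is \emph{acyclic} if it has a join tree. Its \emph{primal graph} joins two vertices when they share a hyperedge. We write $G(A)$ for the primal graph of $\cH(A)$.

\begin{theorem}[\cite{BFMY83}]\label{thm:bfmy}
A hypergraph is acyclic if and only if its primal graph has no chordless cycle of length at least four and every clique of the primal graph lies in a hyperedge.
\end{theorem}

A CQ is \emph{acyclic} or \emph{free-connex} if it satisfies the corresponding part of Definition~\ref{def:closure} with $\Delta=\emptyset$.

\begin{theorem}[\cite{Ya81,BDG07,BB13}]\label{thm:known}
For an acyclic CQ, emptiness can be decided in linear time, and the answers can be enumerated with linear preprocessing and linear delay. For a free-connex CQ, the answers can be counted in linear time, and enumerated with linear preprocessing and constant delay.
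\end{theorem}

\subsection{Closed and open sets}

Intersections of closed sets are closed. The \emph{components} of a set of variables are its maximal connected subsets. Unless we mention $G(A)$, connectivity refers to the atoms and not to their closures.

\begin{lemma}\label{lem:basic}
Let $A$ and $B$ be databases and let $S\subseteq V(A)$.
\begin{enumerate}
\item[(a)] Under a homomorphism $h:A\to B$, preimages of closed sets are closed, and $h(\cl(S))\subseteq\cl(h(S))$.
\item[(b)] If $B\models\Delta$, then two homomorphisms $A\to B$ that agree on $S$ agree on $\cl(S)$.
\item[(c)] An open set meets $\cl(S)$ if and only if it meets $S$.
\item[(d)] If $Z$ is closed in $A$, then every component of $V(A)\setminus Z$ is open. Moreover, a subset of $V(A)\setminus Z$ that is connected in $G(A)$ lies in a single component.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $h$ maps facts to facts. For the second, $h^{-1}(\cl(h(S)))$ is a closed superset of $S$.

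(b) Since $B\models\Delta$, the set on which the two homomorphisms agree is closed.

(c) If an open set misses $S$, then its complement is a closed superset of $S$, and so contains $\cl(S)$.

(d) Let $C$ be a component. Take an atom $R(v_1,\dots,v_r)$ and an FD $R:I\to j$ with $v_j\in C$. As $Z$ is closed and $v_j\notin Z$, some $v_p$ with $p\in I$ is outside $Z$. It shares an atom with $v_j$, so it lies in $C$. Hence the complement of $C$ is closed.

Now suppose that two variables outside $Z$ lie in a hyperedge $\cl(\alpha)$. Their components are open, so both meet $\alpha$ by (c). The two components are therefore equal. This gives the last claim.
\end{proof}

\section{Evaluating FD-acyclic queries}\label{sec:alg}

The algorithms are those of~\cite{CK20}. We include the proof, since we need it for queries with self-joins and for counting.

\begin{lemma}\label{lem:alg}
On databases $D\models\Delta$, the conclusions of Theorem~\ref{thm:known} hold for FD-acyclic and FD-free-connex CQs, respectively.
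\end{lemma}

\begin{proof}
Let $A$ be the body and $X$ the set of head variables. For each atom $\alpha$ we compute a relation $E_\alpha$ on the variables $\cl(\alpha)$. Start with the assignments to $\alpha$ that map it to a fact of $D$. If the current set of variables is not closed, choose an atom $R(v_1,\dots,v_r)$ and an FD $R:I\to j$ that witness this. For each assignment, look for an $R$-fact that has the value of $v_p$ in each position $p\in I$. If there is none, discard the assignment. Otherwise extend it to $v_j$ by the $j$-th entry of that fact, which does not depend on the choice of the fact.

There are $O(1)$ rounds. Each takes linear time and does not increase the number of assignments. Every homomorphism $A\to D$ restricts to a member of $E_\alpha$, and every member of $E_\alpha$ maps $\alpha$ to a fact. So the join of the relations $E_\alpha$ is exactly the set of homomorphisms $A\to D$.

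This join has hypergraph $\cH(A)$. In the FD-acyclic case we apply Theorem~\ref{thm:known} to it with head $X$. In the FD-free-connex case we use the head $\cl(X)$. By Lemma~\ref{lem:basic}(b), restriction from $\cl(X)$ to $X$ is a bijection on answers.
\end{proof}

\section{A characterization of FD-cyclic queries}\label{sec:char}

\charthm*

\begin{proof}
Suppose that $A$ is FD-cyclic. We first find a family $\cW$ of nonempty sets, each connected in $G(A)$, such that any two members meet a common hyperedge of $\cH(A)$ and no hyperedge meets all members. Theorem~\ref{thm:bfmy} gives two cases.
\begin{itemize}
\item Some clique of $G(A)$ lies in no hyperedge. We let $\cW$ consist of its singletons.
\item There is a chordless cycle $v_1,\dots,v_p$ in $G(A)$ with $p\ge4$. We take the sets $\{v_1\}$, $\{v_2\}$ and $\{v_3,\dots,v_p\}$. Any two of them are joined by an edge of the cycle. A hyperedge that met all three would give a triangle on the vertices of the cycle, which is impossible.
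\end{itemize}

For each atom $\alpha$, choose $W_\alpha\in\cW$ disjoint from $\cl(\alpha)$. By Lemma~\ref{lem:basic}(d), the set $W_\alpha$ lies in a component $C_\alpha$ of $V(A)\setminus\cl(\alpha)$, and $C_\alpha$ is open. Let $\alpha$ and $\beta$ be atoms, possibly equal. Some hyperedge $\cl(\delta)$ meets both $W_\alpha$ and $W_\beta$. This is also true when $W_\alpha=W_\beta$, since every variable lies in a hyperedge. By Lemma~\ref{lem:basic}(c), the atom $\delta$ itself meets $C_\alpha$ and $C_\beta$.

No atom meets all the sets $C_\alpha$, because $\alpha$ misses $C_\alpha$. Let $\{U_0,\dots,U_k\}$ be an inclusion-minimal subfamily such that no atom meets all of its members. By the previous paragraph it has at least three members, so $2\le k<|A|$. Conditions 1 and 2 of Definition~\ref{def:obstruction} hold by construction. Condition 3 holds by minimality.

Conversely, suppose that $A$ has a $k$-obstruction and that $\cH(A)$ has a join tree. Since $U_i$ is connected, the hyperedges that meet it form a subtree. By Condition 3 and $k\ge2$, these subtrees intersect pairwise. By the Helly property of subtrees, some hyperedge $\cl(\alpha)$ meets every $U_i$. Then so does $\alpha$, by Lemma~\ref{lem:basic}(c). This contradicts Condition 2.
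\end{proof}

\subsection{The case of projections}

If a query is FD-acyclic but not FD-free-connex, we find a path in place of a simplex. The first step of the proof recovers the free path of~\cite{BDG07}. The consequence for enumeration is known from~\cite{CK20}, but we need this form for counting.

\begin{lemma}\label{lem:path}
Suppose that $A$ is FD-acyclic and $(A,X)$ is not FD-free-connex. Then there are nonempty open connected sets $U_0,U_1,U_2$ with the following properties.
\begin{enumerate}
\item $U_0$ and $U_2$ meet $X$, and $U_1$ does not.
\item Some atom meets $U_0$ and $U_1$, and some atom meets $U_1$ and $U_2$.
\item No atom meets both $U_0$ and $U_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\cl(X)$ and $G=G(A)$, and let $G^+$ be obtained from $G$ by making $Z$ a clique. We claim that $G$ has a path whose ends $x,z\in Z$ are distinct and nonadjacent and whose interior avoids $Z$. Apply Theorem~\ref{thm:bfmy} to $\cH(A)$, which is acyclic, and to $\cH(A)$ with the hyperedge $Z$ added, which is not.
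\begin{itemize}
\item Suppose that $G^+$ has a chordless cycle of length at least four. The cycle must use an edge $xz$ that is not in $G$. Then $x,z\in Z$, and no third vertex of the cycle is in $Z$. The rest of the cycle is the required path.
\item Otherwise, some clique of $G^+$ lies neither in $Z$ nor in a hyperedge of $\cH(A)$. It contains a vertex $y\notin Z$. It is not a clique of $G$, so it contains $x,z\in Z$ that are nonadjacent in $G$. The required path is $x,y,z$.
\end{itemize}
By Lemma~\ref{lem:basic}(d), the interior of the path lies in a component $U_1$ of $V(A)\setminus Z$, and $U_1$ is open.

In a join tree of $\cH(A)$, the subtrees of $x$ and $z$ are disjoint. Choose a tree edge $ee'$ that separates them, and let $S=e\cap e'$. This set is closed and contains neither $x$ nor $z$. A variable outside $S$ occurs on only one side of the tree edge, and two such variables that share an atom occur on the same side. Hence $x$ and $z$ lie in different components $U_0$ and $U_2$ of $V(A)\setminus S$. These components are open, and they satisfy Property 3.

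The sets $U_0$ and $U_2$ meet $Z$, so they meet $X$ by Lemma~\ref{lem:basic}(c). The first edge of the path lies in a hyperedge $\cl(\alpha)$, which meets $U_0$ and $U_1$. By the same lemma, $\alpha$ meets both. The last edge gives an atom that meets $U_1$ and $U_2$.
\end{proof}

\section{Hardness of evaluating FD-cyclic queries}\label{sec:hard}

One construction serves for both simplices and paths. Let $A\models\Delta$ be a body, and let $U_0,\dots,U_k$ be nonempty open connected sets. For a variable $v$ and an atom $\alpha$, put
\[
\lambda(v)=\{i\mid v\in U_i\},\qquad \lambda(\alpha)=\bigcup_{v\in\alpha}\lambda(v).
\]
For $\alpha=R(v_1,\dots,v_r)$ and a tuple $t$ indexed by $\lambda(\alpha)$, define the fact
\[
\alpha[t]=R\bigl((v_1,t|_{\lambda(v_1)}),\dots,(v_r,t|_{\lambda(v_r)})\bigr).
\]

\begin{lemma}\label{lem:inflate}
For each atom $\alpha$, let $S_\alpha$ be a set of tuples indexed by $\lambda(\alpha)$. Let $D=\{\alpha[t]\mid\alpha\in A,\ t\in S_\alpha\}$, and let $\pi:D\to A$ be the projection to the first component. Then $D\models\Delta$. The sections of $\pi$ are exactly the maps $h_s(v)=(v,s|_{\lambda(v)})$, where $s=(s_0,\dots,s_k)$ satisfies $s|_{\lambda(\alpha)}\in S_\alpha$ for all $\alpha$.
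\end{lemma}

\begin{proof}
Take an FD $R:I\to j$ and two facts $\alpha[t]$ and $\beta[t']$ that agree on $I$, where $\alpha=R(v_1,\dots,v_r)$ and $\beta=R(w_1,\dots,w_r)$. For each $p\in I$ we have $v_p=w_p$, and $t$ agrees with $t'$ on $\lambda(v_p)$. Since $A\models\Delta$, we get $v_j=w_j$. Since the sets $U_i$ are open, $\lambda(v_j)\subseteq\bigcup_{p\in I}\lambda(v_p)$. So the two facts agree in position $j$.

Each map $h_s$ as in the statement sends $\alpha$ to $\alpha[s|_{\lambda(\alpha)}]$, and is a section. Conversely, let $h$ be a section. The fact $h(\alpha)$ projects to $\alpha$, so it equals $\alpha[t_\alpha]$ for some $t_\alpha\in S_\alpha$. Thus two variables of $U_i$ that share an atom have the same coordinate $i$ under $h$. As $U_i$ is nonempty and connected, this coordinate has a single value $s_i$ on all of $U_i$. Then $h=h_s$, and $s|_{\lambda(\alpha)}=t_\alpha\in S_\alpha$ for every $\alpha$.
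\end{proof}

\begin{lemma}\label{lem:simplex}
Let $A\models\Delta$ have a $k$-obstruction. From an instance $T_0,\dots,T_k$ of size $m$, we can compute in time $O(m)$ a database $D\models\Delta$ and a homomorphism $\pi:D\to A$ whose sections are in bijection with the simplices.
\end{lemma}

\begin{proof}
By Condition 2, each atom $\alpha$ has an index $i(\alpha)\notin\lambda(\alpha)$. Let $S_\alpha$ be the projection of $T_{i(\alpha)}$ to $\lambda(\alpha)$, and apply Lemma~\ref{lem:inflate}. The database has at most $|A|m$ facts and is built in linear time.

A simplex $s$ satisfies $s|_{\lambda(\alpha)}\in S_\alpha$ for every $\alpha$. For the converse, fix $i$. By Conditions 2 and 3, some atom has $\lambda(\alpha)=\{0,\dots,k\}\setminus\{i\}$. For this atom $i(\alpha)=i$ and $S_\alpha=T_i$. So $h_s$ is a section only if $s$ is a simplex. Finally, $h_s$ determines $s$ because the sets $U_i$ are nonempty.
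\end{proof}

For binary relations $L$ and $M$, let $LM$ be the set of pairs $(a,c)$ such that $(a,b)\in L$ and $(b,c)\in M$ for some $b$. This is their Boolean matrix product.

\begin{lemma}\label{lem:product}
Let $A\models\Delta$ be FD-acyclic, and suppose that $(A,X)$ is not FD-free-connex. From $L$ and $M$ we can compute in linear time a database $D\models\Delta$ and a homomorphism $\pi:D\to A$ such that the restrictions of sections to $X$ are in bijection with $LM$. The pair that corresponds to a restriction can be read off in constant time.
\end{lemma}

\begin{proof}
Use the sets from Lemma~\ref{lem:path}. Index $L$ by $\{0,1\}$ and $M$ by $\{1,2\}$. If $2\notin\lambda(\alpha)$, let $S_\alpha$ be the projection of $L$ to $\lambda(\alpha)$. Otherwise $0\notin\lambda(\alpha)$ by Property 3, and we use the projection of $M$. By Properties 2 and 3, some $S_\alpha$ equals $L$ and another equals $M$. So the sections are the maps $h_s$ with $(s_0,s_1)\in L$ and $(s_1,s_2)\in M$. By Property 1, $\bigcup_{v\in X}\lambda(v)=\{0,2\}$. Hence $h_s|_X$ and $(s_0,s_2)$ determine each other.
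\end{proof}

We can now prove the results on deciding and enumerating.

\mainthm*

\begin{proof}
The first item is Lemma~\ref{lem:alg}. For the second, apply Theorem~\ref{thm:char} and Lemma~\ref{lem:simplex} to the body $A$. For each relation symbol $R$, all $R$-facts of $D$ project to the unique $R$-atom of $A$. So every homomorphism $A\to D$ is a section, and $Q(D)\ne\emptyset$ exactly when there is a simplex.
\end{proof}

\enumcor*

\begin{proof}
The algorithms come from Lemma~\ref{lem:alg}. An algorithm with linear preprocessing and linear delay decides emptiness in linear time, so Theorem~\ref{thm:main} excludes the FD-cyclic queries. Suppose that $Q$ is FD-acyclic but not FD-free-connex. On the database of Lemma~\ref{lem:product}, every homomorphism is again a section. A constant delay algorithm would therefore list $LM$ in time $O(|L|+|M|+|LM|)$.
\end{proof}

\ucqthm*

\begin{proof}
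For the first item, apply Lemma~\ref{lem:alg} to each body. For the second, let $A$ be an FD-cyclic body, and obtain $\pi:D\to A$ from Theorem~\ref{thm:char} and Lemma~\ref{lem:simplex}. If there is a simplex, then $\pi$ has a section and $Q$ holds in $D$.

Conversely, let $h:B\to D$ be a homomorphism from a body $B$ of $Q$. Then $\pi\circ h$ maps $B$ to $A$. As $Q$ is reduced, $B=A$ and $\pi\circ h$ is an automorphism. So $h\circ(\pi\circ h)^{-1}$ is a section, and there is a simplex.
\end{proof}

\section{From deciding to counting}\label{sec:count}

\subsection{Reduced forms}

A \emph{marked database} is a pair $(D,Z)$ in which $D\models\Delta$ and $Z$ is closed in $D$. A \emph{term} is a marked database $(A,X)$ with $A$ nonempty, viewed as a query. Its \emph{answers} in $D$ are the restrictions to $X$ of the homomorphisms $A\to D$. By the chase and Lemma~\ref{lem:basic}(b), each CQ can be replaced by a term with the same number of answers in every $D\models\Delta$.

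\begin{definition}\label{def:reduced}
For terms, write $(B,Y)\succeq(A,X)$ if some homomorphism $h:B\to A$ satisfies $\cl(h(Y))=X$. Two terms are \emph{equivalent} if this relation holds in both directions. A term $(A,X)$ is \emph{minimal} if every endomorphism $g$ of $A$ with $\cl(g(X))=X$ is an automorphism. A counting query is in \emph{reduced form} if it is a combination, with nonzero coefficients, of the answer counts of pairwise inequivalent minimal terms.
\end{definition}

\begin{lemma}\label{lem:reduced}
The relation $\succeq$ is a preorder. For every counting query, we can compute one in reduced form that has the same value on all $D\models\Delta$.
\end{lemma}

\begin{proof}
Reflexivity is clear. By Lemma~\ref{lem:basic}(a), every homomorphism $g$ satisfies $\cl(g(\cl(S)))=\cl(g(S))$. This gives transitivity.

Suppose that $h$ witnesses $(B,Y)\succeq(A,X)$, and let $D\models\Delta$. The map $a\mapsto a\circ h|_Y$ sends answers of $(A,X)$ in $D$ to answers of $(B,Y)$. It is injective by Lemma~\ref{lem:basic}(b). So equivalent terms have the same number of answers.

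Suppose that $g$ witnesses that $(A,X)$ is not minimal. Then $A'=g(A)\subseteq A$ satisfies $\Delta$ and has fewer variables. Let $X'$ be the closure of $g(X)$ in $A'$. The map $g$ witnesses $(A,X)\succeq(A',X')$. Since $g(X)\subseteq X'\subseteq X$, the closure of $X'$ in $A$ is $X$, and the inclusion map witnesses the converse. Repeating this step gives an equivalent minimal term. It remains to add up the coefficients of equivalent terms and to drop those that vanish.
\end{proof}

\subsection{Isolating a term}

For a term $(B,Y)$ and a marked database $(D,Z)$, let $\ans(B,Y;D,Z)$ be the number of answers $a$ of $(B,Y)$ in $D$ with $a(Y)\subseteq Z$. Fix $f$ in reduced form, with terms $(A_1,X_1),\dots,(A_n,X_n)$ and coefficients $c_1,\dots,c_n$. Put
\[
f(D,Z)=\sum_{i=1}^n c_i\,\ans(A_i,X_i;D,Z).
\]
We call a quantity \emph{obtainable} if it can be computed with $O(N)$ work and $O(1)$ evaluations of $f$ on databases of size $O(N)$ that satisfy $\Delta$.

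\begin{lemma}\label{lem:mark}
For every marked database $(D,Z)$, the value $f(D,Z)$ is obtainable.
\end{lemma}

\begin{proof}
For $q\ge1$, let $\iota_q$ fix the elements of $Z$ and send every other element $b$ of $D$ to a new element $(b,q)$. For $t\geq1$, let $D_t=\iota_1(D)\cup\dots\cup\iota_t(D)$.

We check that $D_t\models\Delta$. Take an FD $R:I\to j$ and two $R$-facts $\iota_q(\varphi)$ and $\iota_{q'}(\psi)$ that agree on $I$. Then $\varphi$ and $\psi$ agree on $I$, so they have the same entry $b$ in position $j$. If all their entries in $I$ lie in $Z$, then $b\in Z$ because $Z$ is closed. Otherwise $q=q'$. In both cases $\iota_q(b)=\iota_{q'}(b)$.

Fix a term $(B,Y)$. The \emph{support} of a map $Y\to V(D_t)$ is the set of $q$ for which it takes a value of the form $(b,q)$. For a nonempty $P\subseteq\{1,\dots,t\}$, the database $D_t$ retracts onto $\bigcup_{q\in P}\iota_q(D)$ by folding the other copies onto one copy in $P$. So a map with support $P$ is an answer in $D_t$ if and only if it is an answer in this union. Hence the number $n_{|P|}$ of answers with support $P$ depends only on $|P|$, and not on $t$. Retracting onto a single copy shows that the number of answers with empty support is $n_0=\ans(B,Y;D,Z)$.

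The total number of answers in $D_t$ is therefore $\sum_{\ell=0}^{|Y|}n_\ell\binom{t}{\ell}$. It follows that, for $t\ge1$, $f(D_t)$ is given by a polynomial in $t$ of degree at most $\max_i|X_i|$, with constant term $f(D,Z)$. We recover it by interpolation.
\end{proof}

Let $\pi:D\to A$ be a homomorphism between databases that satisfy $\Delta$, and let $X$ be closed in $A$. Let $\gen(B,Y;\pi,X)$ be the number of answers $a$ of $(B,Y)$ in $D$ with $\cl(\pi(a(Y)))=X$. For a closed set $Z$ of $A$, the set $\pi^{-1}(Z)$ is closed in $D$. It contains $a(Y)$ exactly when $\cl(\pi(a(Y)))\subseteq Z$. M\"obius inversion in the poset of closed sets of $A$ gives
\begin{equation}\label{eq:mobius}
\gen(B,Y;\pi,X)=\sum_{Z\subseteq X,\ Z\text{ closed}}\mu(Z,X)\,\ans\bigl(B,Y;D,\pi^{-1}(Z)\bigr).
\end{equation}
The coefficients $\mu(Z,X)$ do not depend on $(B,Y)$ or on $D$.

\begin{lemma}\label{lem:isolate}
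For each $i$ and every marked database $(D,Z)$, the value $\ans(A_i,X_i;D,Z)$ is obtainable.
\end{lemma}

\begin{proof}
For a marked database $(F,W)$, let $w(F,W)\in\mathbb{Q}^n$ be the vector with entries $\ans(A_p,X_p;F,W)$ for $1\le p\le n$. Consider the matrix with entries $K_{pq}=\gen(A_p,X_p;\mathrm{id}_{A_q},X_q)$. We have $K_{pq}\neq0$ exactly when $(A_p,X_p)\succeq(A_q,X_q)$. The terms are pairwise inequivalent, so $\succeq$ orders them partially. In a linear extension of this order, $K$ is triangular with nonzero diagonal.

By~\eqref{eq:mobius}, the columns of $K$ are linear combinations of vectors $w(A_q,W)$. So these vectors span $\mathbb{Q}^n$. We can thus write the $i$-th unit vector as $\sum_\ell b_\ell\,w(F_\ell,W_\ell)$, where the numbers $b_\ell$ and the marked databases $(F_\ell,W_\ell)$ do not depend on the input.

The product $D\times F$ has the fact $R((d_1,e_1),\dots,(d_r,e_r))$ for each $R(\bar d)\in D$ and $R(\bar e)\in F$. Mark those of its elements that lie in $Z\times W$. Checking each coordinate separately shows that the product satisfies $\Delta$ and that the marked set is closed. A map extends to a homomorphism into the product exactly when both of its coordinates extend. So $\ans$ is multiplicative, and
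\[
\sum_\ell b_\ell\, f\bigl((D,Z)\times(F_\ell,W_\ell)\bigr)=c_i\,\ans(A_i,X_i;D,Z).
\]
Each product has size $O(N)$, so the left side is obtainable by Lemma~\ref{lem:mark}. We divide by $c_i\neq0$.
\end{proof}

\seclem*

\begin{proof}
By Lemma~\ref{lem:isolate} and~\eqref{eq:mobius}, the number $\gen(A,X;\pi,X)$ is obtainable. Let $\Sigma$ be the group of permutations of $X$ that extend to automorphisms of $A$. It suffices to prove that
\[
\gen(A,X;\pi,X)=|\Sigma|\cdot\sect_X(\pi).
\]
If $b$ is the restriction of a section to $X$ and $\sigma\in\Sigma$, then $a=b\circ\sigma$ is an answer with $\pi\circ a=\sigma$. So $a$ is counted on the left, and it determines both $\sigma$ and $b$.

Conversely, let $a$ be counted on the left, and let $h:A\to D$ extend it. The endomorphism $g=\pi\circ h$ satisfies $\cl(g(X))=X$. By minimality it is an automorphism. As $g(X)\subseteq X$, we get $g(X)=X$ and $g|_X\in\Sigma$. Now $h\circ g^{-1}$ is a section, and $a=(h\circ g^{-1})|_X\circ g|_X$.
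\end{proof}

\subsection{Completing the proof}

\countthm*

\begin{proof}
For the first item, apply Lemma~\ref{lem:alg} to each term. For the second, let $(A,X)$ be a term that is not FD-free-connex.

If $A$ is FD-cyclic, obtain $\pi:D\to A$ from Theorem~\ref{thm:char} and Lemma~\ref{lem:simplex}. There is a simplex exactly when $\sect_X(\pi)>0$, and Lemma~\ref{lem:sections} computes this number.

If $A$ is FD-acyclic, then Lemmas~\ref{lem:product} and~\ref{lem:sections} compute $|LM|$ for any given binary relations $L$ and $M$. Take a triangle instance $T_0,T_1,T_2$, and set $L=T_2$ and $M=T_0$. There is a triangle exactly when $LM$ meets $T_1$. For each $(a,c)\in T_1$, create a new value $b$, add $(a,b)$ to $L$, and add $(b,c)$ to $M$. The resulting relations $L'$ and $M'$ have size $O(m)$ and satisfy $L'M'=LM\cup T_1$. Hence there is a triangle if and only if $|L'M'|<|LM|+|T_1|$.
\end{proof}

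\section{From functional dependencies to partition constraints}\label{sec:pc}

\begin{definition}[\cite{DM25}]
A \emph{partition constraint} $(R,\cI,J,d)$ consists of a relation symbol $R$, a nonempty set $J$ of its positions, a nonempty family $\cI$ of subsets of $J$, and an integer $d\ge1$. It holds if the $R$-facts can be split into parts indexed by $I\in\cI$ so that, in part $I$, each tuple of values on $I$ occurs with at most $d$ tuples of values on $J$. It is a \emph{cardinality dependency} if $|\cI|=1$.
\end{definition}

FDs are the case $|\cI|=d=1$. For lists of positions $P$ and $P'$ of equal length, the \emph{inclusion dependency} $R[P]\subseteq R'[P']$ says that the projection of $R$ to $P$ is contained in the projection of $R'$ to $P'$. A set of these is \emph{acyclic} if the arcs $R\to R'$ form an acyclic digraph.

\pcthm*

\begin{proof}
For each partition constraint $c=(R,\cI,J,d)$, each $I\in\cI$ and each $q\in\{1,\dots,d\}$, add a relation symbol $S_{c,I,q}$ with positions $J$. Let $\Delta$ consist of the FDs $S_{c,I,q}:I\to j$ for all $j\in J$.

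Let $E$ be a database over the enlarged schema. A fact $R(\bar a)\in E$ of the original schema is \emph{kept} if the following two conditions hold.
\begin{itemize}
\item For each partition constraint $c=(R,\cI,J,d)$, the tuple $\bar a|_J$ lies in some $S_{c,I,q}$.
\item For each dependency $R[P]\subseteq R'[P']$, some kept fact $R'(\bar b)$ has $\bar b|_{P'}=\bar a|_P$.
\end{itemize}
By acyclicity, this recursion is well founded. The set $E^{\downarrow}$ of kept facts can be computed in linear time by semijoins. If $E\models\Delta$, then $E^{\downarrow}\models\Gamma$. Indeed, the inclusion dependencies hold by construction. For a partition constraint $c$, we put each kept fact into a part $I$ such that some $S_{c,I,q}$ contains its projection. Each of these $d$ relations has at most one tuple with given values on $I$.

Unfolding the recursion expresses ``$R(\bar x)$ is kept'' as a UCQ. By substitution, each UCQ $Q$ gives a UCQ $Q'$ with $Q'(E)=Q(E^{\downarrow})$. By inclusion--exclusion, each counting query $f$ gives a counting query $f'$ with $f'(E)=f(E^{\downarrow})$. We reduce the new query and apply Theorem~\ref{thm:ucq} or Theorem~\ref{thm:count} under $\Delta$. All these steps are effective. If the new query falls in the hard case, then the map $E\mapsto E^{\downarrow}$ shows that the original query is simplex-hard under $\Gamma$.

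Otherwise the new query takes linear time. Given $D\models\Gamma$, it then suffices to build $E\models\Delta$ of size $O(N)$ with $E^{\downarrow}=D$. We start from $D$ and fill the new relations separately for each $c=(R,\cI,J,d)$. Assign each tuple $t$ in the projection of $R$ to $J$ to one of the pairs $(I,t|_I)$ with $I\in\cI$, so that no pair receives more than $d$ tuples. Such an assignment exists because $c$ holds in $D$. Put the $q$-th tuple assigned to a pair $(I,u)$ into $S_{c,I,q}$. Then $E\models\Delta$, and induction along the inclusion dependencies shows that every fact of $D$ is kept.

If $|\cI|=1$, the assignment is forced, and sorting produces $E$ in linear time. In general, finding the assignment is an integral maximum flow problem on a network with $O(N)$ edges and bounded capacities. It can be solved deterministically in time $N^{1+o(1)}$~\cite{BCK23}.
\end{proof}

\end{document}
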